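\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,slashed,url}

\title{Detection Time Distribution for Dirac Particles:\\
Existence, Uniqueness, and Derivation\\ from Soft Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\sS}{\mathscr{S}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\scp}[2]{\langle #1|#2\rangle}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vn}{\boldsymbol{n}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\snu}{\slashed{\nu}}
\newcommand{\pb}{\psi_{\partial}}
\newcommand{\supp}{\mathrm{supp}\,}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
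\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
When and where will a Dirac particle be registered by detectors that enclose it? Tumulka's absorbing boundary rule answers this question through a boundary value problem on a space-time region. He conjectured that this problem has a unique solution also for moving detectors in curved space-time. We prove existence, uniqueness, and conservation of probability for all square integrable initial data and a large class of detecting surfaces. The surface may be a moving timelike surface that is merely Lipschitz, may have convex edges and corners of any causal character, and may turn from timelike to spacelike. The detector rest frame need only be measurable and obey a bound on its rapidity; without that bound, uniqueness and conservation of probability can both fail. In the same geometric generality we derive the rule as the limit of an imaginary potential of increasing strength, with convergence of the detection probabilities. The main new tool is a pair of mollifiers that are supported in opposite cones and have the same Fourier transform near the light cone.
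\end{abstract}

\section{Introduction}

Suppose that a Dirac particle is prepared with wave function $\psi_0$ on a spacelike hypersurface $\Sigma_0$, inside a space-time region $S$ whose boundary is lined with detectors. One wants the probability distribution $\mu$ of the point $Z\in\partial S$ at which the particle is registered, with $Z=\infty$ standing for no registration. Building on a boundary condition of Werner \cite{Wer87} for the Schr\"odinger equation, Tumulka \cite{Tum16} proposed the following \emph{absorbing boundary rule}. Solve the Dirac equation in $S$, imposing on the timelike part of $\partial S$ the absorbing boundary condition for the Dirac equation (ABCD)
\be\label{abcd}
\slashed{n}\,\psi=\slashed{u}\,\psi\,.
\ee
Here $n_\mu$ is the outward unit conormal, and $u^\mu$, the 4-velocity of the detector, is tangent to $\partial S$. On the spacelike parts of the detecting surface, impose $\psi=0$ if they bound $S$ from the past and nothing if they bound it from the future. Then $\mu$ is the flux of $j^\mu=\overline\psi\gamma^\mu\psi$ through $\partial S$.

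Two questions remain open in \cite{Tum16}. First, unique solvability for square integrable $\psi_0$ is only conjectured there (Remark~2 of Section~3.4), and the integration by parts that normalizes $\mu$ is formal. Second, \eqref{abcd} is postulated and not obtained from a model of absorption.

In this paper, we answer both questions for a class of regions that we call admissible. Theorem~\ref{thm:wp} gives existence, uniqueness, and the probability balance. Theorem~\ref{thm:soft} obtains the rule, and its semi-ideal variant, as the limit $\lambda\to\infty$ of a \emph{soft detector}, i.e., of an imaginary potential of strength $\lambda$ outside $S$. Admissible regions include every Lipschitz region of space in subluminal Lipschitz motion, every convex space-time polytope without null faces, and every smooth, positively curved convex region of Minkowski space-time. The definition is local and applies in any globally hyperbolic space-time. We also show that the conjecture needs a hypothesis on $u$ (Remark~\ref{rem:counter}). The admissible class contains surfaces much rougher than the piecewise smooth ones of \cite{Tum16}, but not all piecewise smooth ones (Remark~\ref{rem:open}).

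For the rule with detectors at rest in one space dimension, see Tahvildar-Zadeh and Zhou \cite{TZZ}. For the non-relativistic rule in bounded Lipschitz regions, see Frolov, Teufel, and Tumulka \cite{FTT}; an earlier version of that paper stated a Dirac theorem for detectors at rest in flat space-time, while the version of July 2025 leaves the Dirac case to future work. If $\partial S$ is smooth and everywhere timelike and $u$ is smooth, the problem belongs to the classical theory of symmetric systems \cite{Fri58,LP60,Rau85}; for its Lorentzian form, see \cite{GrM,GiM}. Closest to our Theorem~\ref{thm:wp} is the work of Halpern and Rauch \cite{HR}, who prove uniqueness of solutions with square integrable boundary values at multihedral corners. Their proof uses the Laplace transform and requires time-independent geometry and coefficients. For smooth boundaries along which the boundary matrix changes rank, as it does where $\partial S$ becomes null, see \cite{Rau94,NT98,Sec98}, which work under various structural hypotheses. We know of no earlier result that covers moving Lipschitz detecting surfaces or the general space-time corners treated here.

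For the Schr\"odinger equation, a strong imaginary potential reflects the particle completely \cite{All69}. Absorbing conditions arise instead from specially scaled thin layers; see \cite{Tum19} and, most recently, \cite{KT26}, which does not consider the relativistic case. That a large zeroth order term can produce a boundary condition for a first order system is known for smooth boundaries under the name of penalization \cite{Rau79,FG09}. Theorem~\ref{thm:soft} rests on this mechanism. It extends the mechanism to admissible surfaces and adds the convergence of the distribution of $Z$.

We proceed as follows. Section~\ref{sec:flat} describes the simplest case, and Section~\ref{sec:curved} states the general results. Section~\ref{sec:dense} proves the approximation theorem on which they depend. Theorems~\ref{thm:wp} and~\ref{thm:soft} are deduced from it in Sections~\ref{sec:wp} and~\ref{sec:soft}. We set $\hbar=c=1$; the letters $c,C$ denote positive constants.

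\section{A Single Dirac Particle in Minkowski Space-Time}
\label{sec:flat}

\subsection{Statement of the Result}

Let $\Omega_t\subset\RRR^3$ be the region that is free of detectors at time $t$. Suppose that near each of its boundary points, and after a spatial rotation, $S=\bigcup_t\{t\}\times\Omega_t$ has the form
\be\label{graph}
x^1<F(t,x^2,x^3)\,,\qquad F\text{ Lipschitz},\qquad \|\partial_tF\|_\infty<1\,.
\ee
The spatial Lipschitz constant is arbitrary. Let $\vn$ be the outward unit normal of $\partial\Omega_t$ and $v$ its outward normal velocity. The following is a special case of Theorems~\ref{thm:wp} and~\ref{thm:soft}.

\begin{cor}
For every $\psi_0\in L^2(\Omega_0,\CCC^4)$, the Dirac equation in $S\cap\{t>0\}$ with boundary condition $\vn\cdot\valpha\,\psi=\psi$ has exactly one weak solution that is locally square integrable together with its boundary values. For every $T>0$,
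\be\label{flatbalance}
\|\psi_T\|^2+\int_0^Tdt\int_{\partial\Omega_t}d^2\vx\,(1-v)\,|\psi|^2=\|\psi_0\|^2\,.
\ee
Let $\psi^\lambda$ solve the Dirac equation in all of space with the potential $-i\lambda$ outside $\Omega_t$ and the same initial datum. As $\lambda\to\infty$, $\psi^\lambda_T\to\psi_T$ in $L^2(\RRR^3,\CCC^4)$, and on $\{0<t<T\}$ the absorption measure $2\lambda\,1_{S^c}|\psi^\lambda|^2\,dt\,d^3\vx$ converges weakly to the surface measure $(1-v)|\psi|^2\,dt\,d^2\vx$.
\end{cor}

\subsection{Discussion}

The following heuristic picture explains why no quantum Zeno effect occurs. At depth $r/\lambda$ inside the absorber, the leading terms of the Dirac equation are $(\vn\cdot\valpha-v)\partial_r\psi=-\psi$. Only the component with $\vn\cdot\valpha\,\psi=\psi$ decays in $r$, which gives the boundary condition. This component need not be small, so a layer of thickness $1/\lambda$ with absorption rate $2\lambda$ absorbs at a finite rate.

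The mathematical difficulty lies in uniqueness and in \eqref{flatbalance}. Both require integrating by parts a product of two functions that are only in $L^2$. The classical justification \cite{LP60} flattens the boundary and mollifies tangentially. Flattening a Lipschitz boundary makes the coefficients discontinuous, and the commutator estimate is lost. We mollify in all four variables instead, and choose the mollifier so that its boundary values are controlled.

\section{Results for Curved Space-Time and Moving Detectors}
\label{sec:curved}

\subsection{Setup}

Let $(\sM,g)$ be a smooth, 4-dimensional, globally hyperbolic space-time of signature $({+}{-}{-}{-})$ with a bundle $\sS$ of Dirac spin spaces. The connection may include a smooth electromagnetic potential. The Dirac equation is $D\psi=0$ with $D=\gamma^\mu\nabla_{\!\mu}+im$, and
\be\label{div}
\nabla_{\!\mu}(\overline\phi\gamma^\mu\psi)=\overline{D\phi}\,\psi+\overline\phi\,D\psi\,.
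\ee
A \emph{Cauchy surface} is always smooth and spacelike, and $\scp{\cdot}{\cdot}_\Sigma$ is the usual scalar product on it. We fix a Cauchy surface $\Sigma_0$. By \cite{BS06} we can write $\sM=\RRR\times\Sigma_0$ so that the level sets of the first coordinate $t$ are Cauchy surfaces orthogonal to $\partial_t$, and $\Sigma_0=\{t=0\}$. ``Bounded'' will mean relatively compact, and $I^\pm$, $J^\pm$ denote the chronological and causal future and past.

Let $S\subset\sM$ be open with Lipschitz boundary, i.e., locally the subgraph of a Lipschitz function. Let $\sigma$ be a surface measure on $\partial S$, taken from an auxiliary Riemannian metric. Let $\nu$ be the outward conormal, normalized so that $\int_S\nabla_{\!\mu}X^\mu\,dV=\int_{\partial S}\nu_\mu X^\mu\,d\sigma$. Only the product $\nu\sigma=-d1_S$ matters, and it makes sense also where $\partial S$ is null. We call a Cauchy surface $\Sigma$ \emph{transversal} if $\sigma(\Sigma\cap\partial S)=0$, and assume that $\Sigma_0$ is. The experiment takes place in $S_+=S\cap\{t>0\}$, which is the region called $S$ in \cite{Tum16}. The detecting surface is $\partial_+S=\partial S\cap\{t>0\}$.

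\subsection{Detecting Surface}

We call $p\in\partial S$ \emph{admissible} if one of the following holds near $p$, where conditions on $\nu$ are meant $\sigma$-almost everywhere.
\begin{itemize}
\item[(a)] \emph{Achronal point.} $\nu$ is causal, with a fixed time orientation.
\item[(b)] \emph{Timelike point.} In some chart there are constant vectors $v_+$ and $v_-$, future and past timelike respectively, with $\nu(v_\pm)\geq c|\nu|$.
\item[(c)] \emph{Corner.} $|g(\nu,\nu)|\geq c|\nu|^2$, and there are a chart and a smooth function $\tau$ with timelike gradient such that
\be\label{corner}
|\tau(x)|\;\nu_x(x'-x)\leq C\,|x'-x|^2\qquad\text{for }x\in\partial S,\ x'\in S\,.
\ee
\item[(d)] \emph{Homogeneous edge.} There are coordinates $(x^+,x^-,y^1,y^2)$ centered at $p$, with $\{x^+=0\}$ and $\{x^-=0\}$ null hypersurfaces, and a number $k\geq1$, such that $S$ coincides near $p$ with a set invariant under all the maps
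\be\label{group}
(x^+,x^-,y^1,y^2)\mapsto(e^{a_0}x^+,\,e^{ka_0}x^-,\,y^1+a_1,\,y^2+a_2)\,,\qquad a\in\RRR^3.
\ee
\end{itemize}
We call $S$ admissible if all points of $\partial S\cap\{t\geq0\}$ are.

\begin{prop}\label{prop:ex}
The point $p$ is admissible if one of the following holds near $p$.
\begin{itemize}
\item[(i)] $S$ is invariant under the flow of a smooth timelike vector field, or $S$ has the form \eqref{graph} in Minkowski space-time. This includes smooth timelike faces and the timelike edges at which two of them meet transversally.
\item[(ii)] $S$ is a finite intersection of regions with smooth non-null boundaries.
\item[(iii)] $\partial S$ consists of two smooth non-null faces meeting in a spacelike edge, convex or not. Or, in some chart, $\partial S$ is a cone with tip $p$ that is smooth elsewhere and has no conormal that is null for $g(p)$.
\item[(iv)] $\partial S$ is smooth, its null points form a spacelike 2-surface $N\ni p$, and $g(\nu,\nu)$ vanishes to the same finite order at all points of $N$. This holds if $S=\{f<0\}$, $\nabla f$ is null at $p$, and $\mathrm{Hess}\,f(\nabla f,\nabla f)\neq0$ at $p$.
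\end{itemize}
\end{prop}

\begin{proof}
(i) Straighten the vector field to $\partial_0$, so that $\nu(\partial_0)=0$. Since $S$ is Lipschitz, there is $e$ with $\nu(e)\geq c|\nu|$, and (b) holds with $v_\pm=\pm\partial_0+\delta e$ for small $\delta$. For \eqref{graph}, take $v_\pm=\pm\partial_t+\delta\partial_1$ with $\|\partial_tF\|_\infty<\delta<1$.

(ii) Taylor's formula for the face containing $x$ gives $\nu_x(x'-x)\leq C|x'-x|^2$, hence (c).

(iii) Let $d(x)$ be the distance to the edge or tip, and choose $\tau$ vanishing there, so that $|\tau|\leq Cd$. For $|x'-x|\geq c\,d(x)$, \eqref{corner} is trivial. For small $c$, the ball of radius $c\,d(x)$ about $x$ meets $\partial S$ in one smooth piece of curvature at most $C/d(x)$, and Taylor's formula applies.

(iv) Choose coordinates in which $\{x^\pm=0\}$ are the two null hypersurfaces through $N$. Along $N$, $\partial S$ is tangent to one of them, so we may write it as $x^-=h(x^+,y)$ with $h=(x^+)^lb(x^+,y)$, $l\geq2$, and $b$ smooth. Since $g^{--}=O(x^-)$, the conormal $\nu=dx^--dh$ satisfies
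\[
g(\nu,\nu)=-2l\,g^{+-}\,b\,(x^+)^{l-1}+O\bigl((x^+)^l\bigr)\,.
\]
Let $k-1$ be the order of vanishing. As long as $l<k$, we get $b(0,y)=0$ for all $y$ and can increase $l$. For $l=k$, we get $b(0,y)\neq0$. Replacing $x^-$ by $x^-/b$ turns $\partial S$ into $x^-=(x^+)^k$, so (d) holds.

For the last claim, $\nabla f$ is tangent to $\partial S$ at $p$, and the derivative of $g(df,df)$ along it is $2\,\mathrm{Hess}\,f(\nabla f,\nabla f)\neq0$. So $N$ is a smooth surface, the order is 1, and $T_pN$ is a complement of the null direction in $T_p\partial S$, hence spacelike.
\end{proof}

\subsection{Detector Frame}
\label{sec:frame}

Call an endomorphism $B$ of $\sS_x$ \emph{positive} if $\overline\phi B\psi$ is a positive definite Hermitian form, and write $|\cdot|_B$ for its norm. At a boundary point, $A=B^{-1}\snu$ is self-adjoint for this form. Fix a continuous positive $B$ and put $|w|_\nu^2=\overline w\,B|A|\,w$. Diagonalizing $A$ shows that
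\be\label{variational}
|w|_\nu^2=\inf\Bigl\{\int_0^\infty\bigl(|h|_B^2+|Ah'|_B^2\bigr)dr:\ h\in C_c^\infty([0,\infty),\sS_x),\ h(0)=w\Bigr\}.
\ee
Hence another choice of $B$ changes $|w|_\nu$ only by locally bounded factors. We have $|\overline\phi\,\snu\,w|\leq|\phi|_\nu|w|_\nu$ and, locally, $c|\snu w|\leq|w|_\nu\leq C|w|$. Boundary values are always understood modulo $\ker\snu$, which is nonzero only where $\partial S$ is null.

A \emph{boundary condition} is a measurable family of subspaces $\sL_x\subseteq\sS_x$, $x\in\partial S$, each maximal among the subspaces on which the flux $\overline w\,\snu\,w$ is non-negative. Where $\nu$ is causal there is no choice: $\sL_x=\sS_x$ on future boundaries of $S$ and $\sL_x=\ker\snu$ on past boundaries, as the rule prescribes. We call $\sL$ \emph{uniformly absorbing} if on every bounded set
\be\label{uniform}
\overline w\,\snu\,w\geq c\,|w|_\nu^2\qquad\text{for all }w\in\sL_x\,.
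\ee

Let $B$ be a measurable positive field, locally bounded above and below, and let $\sL^B_x$ be the sum of the eigenspaces of $B^{-1}\snu$ with eigenvalues $\geq0$. By \eqref{variational}, $\sL^B$ is uniformly absorbing. On the timelike part of $\partial S$, the conditions of \cite{Tum16} arise as follows.

\emph{Ideal detectors.} Let $B=\slashed U$ with $U$ a continuous, future timelike unit vector field on $\sM$. Write $U=\cosh\xi\;u_U+\sinh\xi\;n$, where $u_U$ is a unit vector tangent to $\partial S$. Then $B^{-1}\slashed n=\cosh\xi\;\slashed u_U\slashed n-\sinh\xi$, and $\slashed u_U\slashed n$ has eigenvalues $\pm1$. Thus $\sL^B$ is the ABCD \eqref{abcd} with $u=u_U$.

Any other detector frame $u$ arises from $u_U$ by a boost of some rapidity $\eta$ in a tangential direction $e$. In the frame of $u_U$, this boost acts on spinors as $\cosh\frac\eta2+\sinh\frac\eta2\;\alpha_e$, and $\alpha_e$ interchanges the two eigenspaces of $\slashed u_U\slashed n$. Therefore $|w|_\nu^2=\cosh\eta\;\overline w\,\snu\,w$ whenever $\slashed nw=\slashed uw$. So the ABCD \eqref{abcd} is uniformly absorbing if and only if
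\be\label{rapidity}
g(u,u_U)\text{ is bounded on bounded sets.}
\ee
This condition does not depend on $U$. It allows $u$ to diverge, as it must, where $\partial S$ becomes null.

\emph{Semi-ideal detectors.} Let $B=\sqrt{1+\theta^2}\,\slashed u-\theta$ with $u$ tangent to $\partial S$. Then $B$ is positive and $(B^{-1}\slashed n)^2=1$. So $\sL^B$ is given by $(\slashed n+\theta)\psi=\sqrt{1+\theta^2}\,\slashed u\,\psi$, which is the semi-ideal ABCD of \cite{Tum16}.

\subsection{Statement of the Results}

Let $\psi_0\in L^2(\Sigma_0\cap S,\sS)$; functions on subsets of $S$ are extended by zero. A \emph{solution} consists of a section $\psi$ on $S_+$ and a section $\pb$ of $\sL$ on $\partial_+S$ such that $|\psi|^2$, $|\snu\pb|$, and $\overline{\pb}\,\snu\,\pb$ are integrable on bounded sets and
\be\label{weak}
\int_{S_+}\overline{D\phi}\,\psi\,dV+\scp{\phi}{\psi_0}_{\Sigma_0}=\int_{\partial_+S}\overline\phi\,\snu\,\pb\,d\sigma
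\qquad\text{for all }\phi\in C_c^\infty(\sM,\sS).
\ee
By \eqref{div}, classical solutions satisfy \eqref{weak} with $\pb=\psi|_{\partial S}$. In general, \eqref{weak} shows that $\psi$ determines $\pb$. The restriction $\psi_\Sigma$ to a transversal Cauchy surface $\Sigma\subset\{t>0\}$ is defined by
\be\label{trace}
\scp{\phi}{\psi_\Sigma}_\Sigma=\scp{\phi}{\psi_0}_{\Sigma_0}+\int_{S_+\cap I^-(\Sigma)}\overline{D\phi}\,\psi\,dV-\int_{\partial_+S\cap I^-(\Sigma)}\overline\phi\,\snu\,\pb\,d\sigma\,.
\ee
The detection distribution is the measure $d\mu=\overline{\pb}\,\snu\,\pb\,d\sigma$ on $\partial_+S$, also regarded as a measure on $\sM$.

\begin{thm}\label{thm:wp}
Let $S$ be admissible and $\sL$ uniformly absorbing. For every $\psi_0\in L^2(\Sigma_0\cap S,\sS)$ there is exactly one solution. For every transversal Cauchy surface $\Sigma\subset\{t>0\}$, we have $\psi_\Sigma\in L^2(\Sigma\cap S,\sS)$ and
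\be\label{balance}
\|\psi_\Sigma\|^2+\mu\bigl(I^-(\Sigma)\bigr)=\|\psi_0\|^2\,.
\ee
There is a POVM $E$ on $\partial_+S\cup\{\infty\}$ with $\mu(X)=\scp{\psi_0}{E(X)|\psi_0}$ for $X\subseteq\partial_+S$. If $S_+$ is bounded, then $E(\{\infty\})=0$.
\end{thm}

In particular, the conjecture of \cite{Tum16} holds for admissible $S$ and every measurable $u$ obeying \eqref{rapidity}.

Now let $B$ be a measurable positive field on $\sM$ that is locally bounded above and below and continuous at $\sigma$-almost every point of $\partial S$. A soft detector of strength $\lambda>0$ filling $S^c$ is described by
\be\label{soft}
D\psi^\lambda+\lambda\,1_{S^c}B\,\psi^\lambda=0\ \text{ on }\{t>0\},\qquad\psi^\lambda|_{\Sigma_0}=\psi_0\,,
\ee
and has the detection distribution $d\mu_\lambda=2\lambda\,1_{S^c}\,\overline{\psi^\lambda}B\psi^\lambda\,dV$. No boundary is involved here. Since the potential is locally bounded, the Dyson series and finite propagation speed give a unique solution, and \eqref{div} gives
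\be\label{softbalance}
\|\psi^\lambda_\Sigma\|^2+\mu_\lambda\bigl(I^-(\Sigma)\bigr)=\|\psi_0\|^2\,.
\ee

\begin{thm}\label{thm:soft}
Let $S$ be admissible, and let $\psi$ and $\mu$ belong to the boundary condition $\sL^B$. Let $\Sigma\subset\{t>0\}$ be a transversal Cauchy surface. Then, as $\lambda\to\infty$,
\be
\psi^\lambda_\Sigma\to\psi_\Sigma\ \text{ in }L^2(\Sigma,\sS)\qquad\text{and}\qquad\mu_\lambda(X)\to\mu(X)
\ee
for every Borel set $X\subseteq I^-(\Sigma)$ with $\sigma(\partial X\cap\partial S)=0$.
\end{thm}

\subsection{Remarks}

\begin{enumerate}
\item\label{rem:counter} The bound \eqref{rapidity} cannot be omitted. Let $m=0$, let $\sM$ be the flat space-time $\RRR^{1,1}\times\mathbb T^2$, and let $\Sigma_0=\{x^0=-1\}$. Take the opening wedge $S=\{|x^1|<vx^0\}$ with $0<v<1$, which is admissible by Proposition~\ref{prop:ex}(ii). Since $\Sigma_0\cap S$ is empty, $\psi_0=0$.

Consider spinors of one chirality that depend only on $x^0,x^1$. Their components $\psi_\pm$ in an eigenbasis of $\alpha_1$ obey $(\partial_0\pm\partial_1)\psi_\pm=0$. On the right wall, \eqref{abcd} reads $\ve\cdot\valpha\,\psi=\psi$, where $(1,\ve)$ is the outward null direction in the plane spanned by $u$ and $n$. Every unit vector $\ve$ with $e_1>v$ arises from some $u$. The ratio of reflected to incident flux is
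\[
R=\frac{(1+v)|\psi_-|^2}{(1-v)|\psi_+|^2}=\frac{1+v}{1-v}\cdot\frac{1-e_1}{1+e_1}\,,
\]
which takes every value in $[0,1)$. The left wall is symmetric. Choose $u$ smooth on each wall so that $R=e^{-x^0}$.

Prescribe nonzero smooth data with compact support in $S\cap\{x^0=1\}$, and solve forward and backward along the broken null lines. Going backward, the reflection times $t_l$ decrease geometrically, with ratio $(1-v)/(1+v)$, and the probability carried by a line grows by the finite factor $\prod_le^{t_l}$. Thus the $L^2$ norm on time slices is bounded and the total flux is finite. By Cauchy--Schwarz, the $L^1$ norms on the slice $x^0=\delta$ and on the walls before it are $O(\delta^{1/2})$, so \eqref{weak} holds. This is a nonzero solution with $\psi_0=0$.

For the closing wedge $|x^1|<-vx^0$ with $R=e^{x^0}$, the same computation shows that the norm does not tend to zero as $x^0\uparrow0$. Then $\mu(\partial_+S)<\|\psi_0\|^2$, although $S_+$ is bounded.

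\item\label{rem:open} What is not covered. We do not treat smooth null points at which the set $N$ is tangent to the null direction, although such points can be stable under small deformations of $\partial S$. Nor do we treat general edges through null points of a face, or general non-convex corners. For every compact $K$, the proof in Section~\ref{sec:wp} gives existence in $I^-(K)$ for every Lipschitz $S$. It gives uniqueness there if the points of $\partial S\cap\{t\geq0\}$ in $I^-(K)$ are admissible. Uniqueness in the future of an inadmissible point remains open.

\item Locality. By the same uniqueness statement, the restriction of $\mu$ to $I^-(K)$ depends only on the restrictions of $\psi_0$, $S$, and $\sL$ to $I^-(K)$. Moving or switching detectors elsewhere has no effect on it.

\item Several particles. For $l$ non-interacting, possibly entangled particles, the rule of \cite{Tum16} is the product POVM $E^{\otimes l}$, which is well defined by Theorem~\ref{thm:wp}. Let $E_\lambda$ be the POVM belonging to $\mu_\lambda$. By polarization, $E_\lambda(X)\to E(X)$ weakly for $X$ as in Theorem~\ref{thm:soft}. These operators have norm at most 1, so $E_\lambda(X_1)\otimes\cdots\otimes E_\lambda(X_l)$ also converges weakly. Hence the joint detection probabilities converge.
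\end{enumerate}

\section{Approximation by Smooth Wave Functions}
\label{sec:dense}

\subsection{Statement}

Let $\sW$ be the space of those $\psi\in L^2(S,\sS)$ with bounded support for which there are $f\in L^2(S,\sS)$ and $\pb$ with $\int|\pb|_\nu^2\,d\sigma<\infty$ such that the extension $\Psi$ of $\psi$ by zero satisfies
\be\label{distr}
D\Psi=f-\snu\,\pb\,\sigma
\ee
as a distribution on $\sM$. No boundary condition is imposed. Both $f$ and $\pb$ are determined by $\psi$, and we put
\[
\|\psi\|_\sW^2=\|\psi\|_{L^2}^2+\|f\|_{L^2}^2+\int_{\partial S}|\pb|_\nu^2\,d\sigma\,.
\]
The space $\sW$ is stable under multiplication by smooth functions and contains the restrictions to $S$ of smooth sections with compact support. Call $\psi\in\sW$ \emph{approximable} if it is a $\sW$-limit of such restrictions, with supports in a fixed compact set.

\begin{thm}\label{thm:dense}
If $\psi\in\sW$ and all points of $\partial S\cap\supp\Psi$ are admissible, then $\psi$ is approximable.
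\end{thm}

For approximable $\psi$ and every real Lipschitz function $\chi$, Gauss' theorem passes to the limit and gives
\be\label{green}
\int_S\bigl(j^\mu\partial_\mu\chi+2\chi\,\Re\,\overline\psi f\bigr)dV=\int_{\partial S}\chi\;\overline{\pb}\,\snu\,\pb\,d\sigma\,.
\ee

\subsection{Reduction to a Bound on Boundary Values}

By a partition of unity, we may assume that $\Psi$ has compact support in an arbitrarily small coordinate ball $O$ about a point $p$, over which $\sS$ is trivialized. We take $p\in\partial S$. For $p\in S$, Lemma~\ref{lem:crit} below applies with no boundary term.

It suffices to find approximable $\psi_l$, supported in a fixed compact subset of $O$, that are \emph{bounded} in $\sW$ and tend to $\psi$ in $L^2$. Indeed, a subsequence of the triples $(\psi_l,f_l,\psi_{l,\partial})$ then converges weakly. The limit satisfies \eqref{distr}, so it is $(\psi,f,\pb)$, and a closed subspace of a Hilbert space is weakly closed.

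An open convex cone $\Gamma\subset\RRR^4$ will be called \emph{outward} if $\nu(z)>0$ almost everywhere on $\partial S\cap O$ for all $z\in\Gamma$. Such cones exist for small $O$ because $S$ is Lipschitz. Since $d1_S=-\nu\sigma$, the function $1_S$ is non-increasing along $\Gamma$ up to null sets. As $\Gamma$ is open and $S$ is the interior of its closure, we obtain
\be\label{cone}
x\in\overline S\cap O,\quad x'\in O,\quad x-x'\in\Gamma\quad\Longrightarrow\quad x'\in S\,.
\ee
Let $\rho$ be a Schwartz function with integral 1 and support in $-\Gamma\cup\{0\}$. Let $\chi_0\in C_c^\infty(O)$ equal 1 on $\supp\Psi$, and put
\be
\psi_\eps(x)=\chi_0(x)\int\rho(z)\,\Psi(x+\eps z)\,dz\,,\qquad 0<\eps<1\,.
\ee

\begin{lem}\label{lem:crit}
The sections $\psi_\eps$ and $D\psi_\eps$ are bounded in $L^2(S)$. If also $\int_{\partial S}|\psi_\eps|_\nu^2\,d\sigma$ is bounded as $\eps\to0$, then $\psi$ is approximable.
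\end{lem}

\begin{proof}
By \eqref{cone}, the mollified surface term of \eqref{distr} vanishes on $S\cap O$. As in Friedrichs' lemma \cite{Fri44}, an integration by parts bounds the kernel of the commutator of $D$ with the mollification by $C\eps^{-4}(|\rho(z)|+|z||\nabla\rho(z)|)$, where $z=(x'-x)/\eps$. So this commutator is uniformly bounded on $L^2$, which proves the first claim. The second follows because $\psi_\eps$ is smooth and tends to $\psi$ in $L^2(S)$.
\end{proof}

This settles case (a). There $\overline w\,\snu\,w=\pm|w|_\nu^2$ with a fixed sign, so Gauss' theorem gives $\int|\psi_\eps|_\nu^2\,d\sigma=|2\,\Re\int_S\overline{\psi_\eps}D\psi_\eps\,dV|$, which is bounded.

For (b) and (c), let $\Box_x=g^{\mu\nu}(x)\,\partial^2/\partial z^\mu\partial z^\nu$ be the wave operator frozen at $x$, and let $\omega_\eps(z)=\eps^{-3}(1+|z|/\eps)^{-5}$. Balls of radius $r$ have $\sigma$-measure at most $Cr^3$, so
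\[
\int_{\partial S\cap O}\omega_\eps(x-x')\,d\sigma(x')\leq C\,,\qquad\int\omega_\eps(x-x')\,dx'\leq C\eps\,.
\]
By Schur's test, the kernel $\omega_\eps(x-x')$ defines operators on $O$
\be\label{schur}
L^2(\sigma)\to L^2(\sigma)\ \text{ of norm}\leq C\,,\qquad L^2(dx)\to L^2(\sigma)\ \text{ of norm}\leq C\eps^{1/2}.
\ee

\begin{lem}\label{lem:transfer}
Suppose that $\rho=\Box_x\varphi_x+\tilde\rho_x$ for almost every $x\in\partial S\cap O$, where the $\varphi_x$ lie in a bounded set of Schwartz functions. If
\[
e_\eps(x)=\int\tilde\rho_x(z)\,\Psi(x+\eps z)\,dz
\]
is bounded in $L^2(\partial S\cap O,\sigma)$ as $\eps\to0$, then $\psi$ is approximable.
\end{lem}

\begin{proof}
Put $K_x=\gamma^\mu(x)\partial_\mu\varphi_x$. The Clifford relations give $(\partial_\mu K_x)\gamma^\mu(x)=\Box_x\varphi_x$, so
\[
\int\Box_x\varphi_x(z)\,\Psi(x+\eps z)\,dz=-\int\eps^{-3}K_x\Bigl(\frac{x'-x}{\eps}\Bigr)\gamma^\mu(x)\,\partial_\mu\Psi(x')\,dx'\,,
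\]
where the right side is a distributional pairing. Now $\gamma^\mu(x)\partial_\mu\Psi(x')$ is the sum of $D\Psi(x')$, a bounded matrix times $\Psi(x')$, and $(\gamma^\mu(x)-\gamma^\mu(x'))\partial_\mu\Psi(x')$. Insert \eqref{distr} in the first term and integrate by parts in the last, using $|\gamma^\mu(x)-\gamma^\mu(x')|\leq C|x-x'|$. This yields
\[
|\psi_\eps(x)|\leq C|e_\eps(x)|+C\!\int\omega_\eps(x-x')\,|\snu\pb|\,d\sigma(x')+C\!\int\omega_\eps(x-x')\bigl(|f|+|\Psi|\bigr)dx'\,.
\]
Now apply \eqref{schur} and Lemma~\ref{lem:crit}.
\end{proof}

\subsection{Timelike Points}

In case (b) we can arrange that $e_\eps=0$. The construction borrows an idea from the theory of dispersion relations, where a retarded and an advanced function have Fourier transforms that coincide in a region of momentum space. Here, ``retarded'' refers to an auxiliary Lorentzian metric whose time direction points out of $S$.

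\begin{lem}\label{lem:pair}
In case (b), for small $O$, there are an outward cone $\Gamma$ and Schwartz functions $\rho$ and $\tilde\rho$ with integral 1, supported in $-\Gamma\cup\{0\}$ and $\Gamma\cup\{0\}$ respectively, such that $\rho-\tilde\rho=\Box_x\varphi_x$ for all $x\in O$, with the $\varphi_x$ in a bounded set of Schwartz functions.
\end{lem}

\begin{proof}
The vectors $v_\pm$ are linearly independent, since they have opposite time orientations and $\nu(v_\pm)>0$. Choose linear coordinates in which $v_\pm=e_0\pm e_1$, and write $\xi_\perp=(\xi_2,\xi_3)$. For small $\delta>0$ define the Lorentzian quadratic forms
\[
Q_1(\xi)=\xi_0^2-(\xi_1^2+\delta|\xi_\perp|^2)\,,\qquad Q_2(\xi)=\xi_0^2-(1-\delta)(\xi_1^2+\delta|\xi_\perp|^2)\,.
\]
Then $Q_1\leq Q_2\leq\xi(v_+)\xi(v_-)+\delta\xi_1^2$ and $|Q_1|+|Q_2|\geq c_\delta|\xi|^2$. A nonzero covector that is null for $g$ has $\xi(v_+)\xi(v_-)<0$. So for small $\delta$ and $O$, the closed cone $\{Q_2\geq0\}$ contains no such covector, and by compactness
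\be\label{elliptic}
|g^{\mu\nu}(x)\xi_\mu\xi_\nu|\geq c|\xi|^2\qquad\text{for }Q_2(\xi)\geq0,\ x\in O.
\ee
The cone $\mathcal C=\{\eta:Q_1(\eta)>0,\ \eta_0>0\}$ has the dual cone
\[
\mathcal C^*=\bigl\{z:\ z^0\geq\bigl((z^1)^2+|z^\perp|^2/\delta\bigr)^{1/2}\bigr\}\,.
\]
Every $z\in\mathcal C^*$ is of the form $a_+v_++a_-v_-+z^\perp$ with $a_\pm\geq0$, $a_++a_-=z^0$, and $|z^\perp|\leq\sqrt\delta\,z^0$. Hence, for small $\delta$, $\mathcal C^*\setminus\{0\}$ lies in an outward cone $\Gamma$.

On $\CCC\setminus(-\infty,0]$, let $\Phi(w)=\exp(2-w^{1/4}-w^{-1/4})$, with principal branches. Then $\Phi(1)=1$ and
\[
|\Phi(w)|\leq\exp\bigl(2-(|w|^{1/4}+|w|^{-1/4})/\sqrt2\bigr)\,.
\]
The boundary values $\Phi(w\pm i0)$ are Schwartz functions of $w\in\RRR$ that vanish to infinite order at $0$ and agree for $w\geq0$. Put
\be
H(\zeta)=\Phi\bigl(1-Q_1(\zeta)\bigr)\,\Phi\bigl(1-Q_2(\zeta)\bigr)\,.
\ee
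Let $\eta\in\mathcal C$, so $Q_l(\eta)>0$ for $l=1,2$. If $Q_l(\xi\pm i\eta)$ is real, then $\xi$ is $Q_l$-orthogonal to $\eta$, so $Q_l(\xi)\leq0$ and $Q_l(\xi\pm i\eta)=Q_l(\xi)-Q_l(\eta)<0$. Therefore $H$ is holomorphic and bounded in both tubes $\RRR^4\pm i\mathcal C$. Its boundary values are
\[
H_\pm(\xi)=\prod_{l=1,2}\Phi\bigl(1-Q_l(\xi)\mp i0\,\mathrm{sgn}\,\xi_0\bigr)\,.
\]
They are smooth, because the sign matters only where $Q_l\geq1$, and there $|\xi_0|\geq1$. They are Schwartz functions because $|Q_1|+|Q_2|\geq c_\delta|\xi|^2$. Moreover, $H_\pm(0)=1$, and $H_+=H_-$ on $\{Q_2<1\}$.

By the Paley--Wiener theorem for cones \cite[Sec.~7.4]{Hor}, the boundary value of a bounded holomorphic function on one of these tubes is the Fourier transform of a distribution supported in $\mathcal C^*$, and on the other tube of one supported in $-\mathcal C^*$. Let $\tilde\rho$ and $\rho$ be the corresponding inverse Fourier transforms of $H_\pm$. Define $\varphi_x$ by dividing the Fourier transform of $\rho-\tilde\rho$ by $-g^{\mu\nu}(x)\xi_\mu\xi_\nu$. The numerator is supported in $\{Q_2\geq1\}$, so by \eqref{elliptic} the $\varphi_x$ form a bounded set of Schwartz functions.
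\end{proof}

If $x\in\partial S\cap O$ and $z\in\Gamma$, then \eqref{cone} excludes $x+\eps z\in S\cap O$. So $e_\eps=0$, and Lemma~\ref{lem:transfer} settles case (b).

\subsection{Corners}

In case (c), take any outward $\Gamma$ and any $\rho\in C_c^\infty(-\Gamma)$ with integral 1. For $x\in\partial S\cap O$, use linear coordinates $(s,y)$ for $z$, where $s=\nu_x(z)$ and the $dy^l$ are $g(x)$-orthogonal to $\nu_x$. Since $|g(\nu,\nu)|\geq c$, these changes of coordinates and their inverses can be taken uniformly bounded. After Fourier transformation in $y$, $\Box_x$ becomes $g(\nu,\nu)(\partial_s^2+\kappa(\xi))$ with a real quadratic form $\kappa$.

Choose smooth functions $\vartheta$ and $\zeta$ on $\RRR$ with $\vartheta=1$ on $[-1,\infty)$, $\vartheta=0$ on $(-\infty,-2]$, $\zeta=1$ on $(-\infty,1]$, and $\zeta=0$ on $[2,\infty)$. Put $\varphi_x=(\varphi_1+\varphi_2)/g(\nu,\nu)$, where $\varphi_1$ has the partial Fourier transform
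\[
\vartheta(\kappa)\,\zeta(s)\int_{-\infty}^s\frac{\sin\bigl(\sqrt\kappa\,(s-s')\bigr)}{\sqrt\kappa}\,\hat\rho(s',\xi)\,ds'\,,
\]
and $\varphi_2$ is obtained from $\rho$ by the Fourier multiplier $(1-\vartheta(\kappa))/(\kappa-\xi_s^2)$, with $\xi_s$ dual to $s$. In $\varphi_1$, the variables $s,s'$ range over a bounded set, and the kernel is entire in $\kappa$ with polynomially bounded derivatives for $\kappa\geq-2$. In $\varphi_2$, the denominator is at most $-1$ on the support. So the $\varphi_x$ form a bounded set of Schwartz functions. By construction, $\tilde\rho_x=\rho-\Box_x\varphi_x$ vanishes for $\nu_x(z)\leq1$.

If $\nu_x(z)\geq1$ and $x'=x+\eps z\in S\cap O$, then \eqref{corner} gives $|\tau(x)|\leq C\eps|z|^2$. Hence $1+|\tau(x')|/\eps\leq C(1+|z|)^2$. Using $|\tilde\rho_x(z)|\leq C(1+|z|)^{-7}$, we find
\[
|e_\eps(x)|\leq\frac C\eps\int\omega_\eps(x-x')\,\frac{|\Psi(x')|}{1+|\tau(x')|/\eps}\,dx'\,.
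\]
Let $M(r)$ be the integral of $|\Psi|^2$ over $\{\tau=r\}$. By \eqref{schur},
\be\label{eM}
\|e_\eps\|_{L^2(\sigma)}^2\leq\frac C\eps\int\frac{M(r)\,dr}{(1+|r|/\eps)^2}\,.
\ee
If $\Psi$ vanishes near $\{\tau=0\}$, the right side is bounded. So such $\psi$ are approximable and satisfy \eqref{green}.

For general $\psi$, \eqref{green} therefore holds for every $\chi$ that vanishes near $\{\tau=0\}$: multiply $\psi$ by a cutoff that vanishes near $\{\tau=0\}$ and equals 1 on $\supp\chi$. Take $\chi=h(\tau)$ with $h$ monotone, $0\leq h\leq1$, and $h=0$ near $0$. Since $d\tau$ is timelike, \eqref{green} gives $\int|h'(r)|M(r)\,dr\leq C\|\psi\|_\sW^2$. Here $|h'|$ can be any smooth probability density with compact support on one side of $0$, so $M\in L^\infty$. Thus \eqref{eM} is bounded again, and Lemma~\ref{lem:transfer} settles case (c).

\subsection{Homogeneous Edges}

In case (d) we first mollify along the group \eqref{group}, in the spirit of the tangential mollifiers of \cite{LP60,Rau85}. Its generators
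\[
Y_0=x^+\partial_++kx^-\partial_-\,,\qquad Y_1=\partial_{y^1}\,,\qquad Y_2=\partial_{y^2}
\]
satisfy $\nu(Y_l)=0$. In the $(x^+,x^-)$-plane, $\partial S$ is a Lipschitz curve made of the origin and two orbits. So almost every line parallel to the $x^+$ or the $x^-$ axis meets $\partial S$ at most twice. We use Lebesgue measure in these coordinates, so that $|\nu_\pm|\,d\sigma=|dx^\mp|\,dy$ on $\partial S$.

\medskip

\emph{Step 1: a normal form.} We have $g^{\pm\pm}=O(x^\pm)$ and $g^{+-}\neq0$. Solving a quadratic equation gives smooth null covector fields $\ell^\pm=dx^\pm+x^\pm b_\pm\,dx^\mp$. Put
\[
G=\slashed\ell^++\slashed\ell^-\,,\qquad P_\pm=\frac{\slashed\ell^\mp\slashed\ell^\pm}{2g(\ell^+,\ell^-)}\,.
\]
Then $G$ is invertible, the $P_\pm$ are complementary projections, and $\slashed\ell^\pm=GP_\pm$. Choose a frame of $\sS$ in which the $P_\pm$ are constant diagonal matrices, and let $D_0=P_+\partial_++P_-\partial_-$. Up to terms of order zero, $D-GD_0$ is a combination of $x^+\partial_+$, $x^-\partial_-$, $Y_1$, and $Y_2$ with smooth matrix coefficients. Furthermore,
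\[
x^+\partial_+=(x^+P_+-kx^-P_-)D_0+P_-Y_0\,,\qquad kx^-\partial_-=Y_0-x^+\partial_+\,.
\]
Hence
\be
D=G'\Bigl(D_0+\sum_lC_lY_l+C'\Bigr)
\ee
with smooth matrices, where $G'(p)=G(p)$, so $G'$ is invertible on $O$. In particular, $\snu=G'A_0$ with $A_0=\nu_+P_++\nu_-P_-$. By \eqref{variational}, $|w|_\nu^2$ is comparable to $|\nu_+||P_+w|^2+|\nu_-||P_-w|^2$. Equation \eqref{distr} is equivalent to
\be\label{normal}
D_0\Psi+\sum_lY_l(C_l\Psi)=f_1-A_0\pb\,\sigma\,,\qquad f_1\in L^2(S)\,.
\ee

\emph{Step 2: smoothing along the group.} Let $T_a$ be composition with the map \eqref{group}, and let $\Lambda_a=e^{a_0}P_++e^{ka_0}P_-$. Then $T_a$ commutes with the $Y_l$, and $D_0T_a=\Lambda_aT_aD_0$. It preserves $1_S$ and multiplies the measures $|\nu_\pm|\,d\sigma$ by constants, so for small $a$ it is uniformly bounded on boundary values. With $\varrho\in C_c^\infty(\RRR^3)$ of integral 1, put
\[
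R_\delta=\int\varrho(a)\,T_{\delta a}\,da\,,\qquad R'_\delta=\int\varrho(a)\,\Lambda_{\delta a}T_{\delta a}\,da\,.
\]
Apply $R'_\delta$ to \eqref{normal} and use $A_0\sigma=-D_01_S$. This gives
\be\label{smoothed}
D_0R_\delta\Psi+\sum_lY_lR'_\delta(C_l\Psi)=R'_\delta f_1-A_0(R_\delta\pb)\,\sigma\,.
\ee
Since $Y_lT_{\delta a}=\delta^{-1}\partial_{a_l}T_{\delta a}$, an integration by parts in $a$ shows that $Y_lR'_\delta$ is bounded on $L^2$ for each $\delta$, and that
\begin{multline*}
Y_l\bigl[R'_\delta(C_l\Psi)-C_lR_\delta\Psi\bigr]=-(Y_lC_l)R_\delta\Psi\\
-\frac1\delta\int\bigl[\partial_{a_l}(\varrho\Lambda_{\delta a})\,(T_{\delta a}C_l)-(\partial_{a_l}\varrho)\,C_l\bigr]T_{\delta a}\Psi\,da\,.
\end{multline*}
The last bracket is $O(\delta)$, so this expression is bounded in $L^2$ uniformly in $\delta$. Comparing \eqref{smoothed} with \eqref{normal}, we see that $R_\delta\psi$ is bounded in $\sW$. It tends to $\psi$ in $L^2$, so it suffices to approximate each $R_\delta\psi$. By \eqref{smoothed}, we may thus assume from now on that
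\be\label{transport}
\partial_\pm(P_\pm\Psi)=h_\pm-\nu_\pm P_\pm\pb\,\sigma\,,\qquad h_\pm\in L^2\,.
\ee

\emph{Step 3: the boundary values.} Integrating \eqref{transport} along lines parallel to the $x^+$ axis gives, almost everywhere,
\[
|P_+\Psi(x^+,x^-,y)|\leq\Theta(x^-,y):=\int|h_+|\,dx^++\sum|P_+\pb|\,,
\]
where the sum runs over the at most two points at which the line meets $\partial S$. Since $|\nu_+|\,d\sigma=|dx^-|\,dy$, we have $\Theta\in L^2(dx^-dy)$. Take $\rho\in C_c^\infty(-\Gamma)$ with integral 1. At every point, $|P_+\psi_\eps|$ is bounded by a constant times an average of translates of $\Theta$, which does not depend on $x^+$. Hence
\[
\int|\nu_+||P_+\psi_\eps|^2\,d\sigma\leq C\|\Theta\|_{L^2}^2\,.
\]
The same argument applies to $P_-$. Lemma~\ref{lem:crit} now settles case (d), and Theorem~\ref{thm:dense} is proved.\qed

\section{Existence and Uniqueness}
\label{sec:wp}

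We prove Theorem~\ref{thm:wp}. Let $K\subset\sM$ be compact and $V=I^-(K)$. By global hyperbolicity, $V\cap\{t\geq0\}$ is bounded. A \emph{solution in $V$} is one for which \eqref{weak} is required only for $\phi\in C_c^\infty(V,\sS)$.

\subsection{Existence}

This step is the usual duality argument \cite{Fri58}. By \eqref{uniform}, the flux form is positive definite on $\sL_x/\ker\snu$. Let $\Pi$ be the projection onto this space that is orthogonal for the flux form. By maximality of $\sL_x$, the form is non-positive on the orthogonal complement. Together with \eqref{uniform}, this gives
\[
\overline\phi\,\snu\,\phi\leq\overline{\Pi\phi}\,\snu\,\Pi\phi\leq C|\phi|_\nu^2\,.
\]
For $\phi\in C_c^\infty(V,\sS)$, Gauss' theorem for $e^t\,\overline\phi\gamma^\mu\phi$ reads
\[
\|\phi\|_{\Sigma_0\cap S}^2+\int_{S_+}e^t\bigl(\overline\phi\gamma^\mu\phi\;\partial_\mu t+2\,\Re\,\overline\phi D\phi\bigr)dV=\int_{\partial_+S}e^t\,\overline\phi\,\snu\,\phi\,d\sigma\,.
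\]
Since $\overline\phi\gamma^\mu\phi\,\partial_\mu t\geq c|\phi|^2$, it follows that
\[
\|\phi\|_{\Sigma_0\cap S}^2\leq C\|D\phi\|_{L^2(S_+)}^2+C\int_{\partial_+S}\overline{\Pi\phi}\,\snu\,\Pi\phi\,d\sigma\,.
\]
So $(-D\phi,\Pi\phi)\mapsto\scp{\phi}{\psi_0}_{\Sigma_0}$ is a well-defined, bounded antilinear functional on a subspace of $L^2(S_+\cap V,\sS)\oplus L^2(\partial_+S\cap V,\sL)$, where the second summand carries the flux form. The Riesz representation theorem yields a solution $(\psi,\pb)$ in $V$. It depends linearly on $\psi_0$ and has norm at most $C_K\|\psi_0\|$.

\subsection{Uniqueness}

Let $\psi$ be a solution in $V$ with $\psi_0=0$ in $V$, and extend it by zero to $t\leq0$. By \eqref{weak} and \eqref{uniform}, its product with any cutoff in $C_c^\infty(V)$ lies in $\sW$. By Theorem~\ref{thm:dense}, \eqref{green} holds with $f=0$ for all Lipschitz $\chi$ with compact support in $V$.

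Let $q\in V$. The boundary of $I^-(q)$ is an achronal Lipschitz hypersurface \cite[Prop.~6.3.1]{HE}. Hence $I^-(q)\cap\{t\geq0\}=\{(t,y):0\leq t<T(y)\}$ with a compactly supported Lipschitz function $T\geq0$ on $\Sigma_0$. For almost every $y$ with $T(y)>0$, the covector $dt-dT$ is future causal at $(T(y),y)$. As $g$ is smooth, there is $\Lambda$ such that $dt-dT+\Lambda(T-t)\,dt$ is future causal at $(t,y)$ for $0\leq t<T(y)$. The function $\chi=e^{-(\Lambda+1)t}\max(T-t,0)$, cut off in $t<0$, therefore satisfies $j^\mu\partial_\mu\chi\leq-\chi\,j^\mu\partial_\mu t$ on $S_+$. By \eqref{green},
\[
0\leq\int\chi\,d\mu\leq-\int_{S_+}\chi\,j^\mu\partial_\mu t\,dV\,.
\]
So $\psi=0$ in $I^-(q)$, and these sets cover $V$.

The solutions for different $K$ thus fit together to a unique global solution. The same argument shows that this solution vanishes outside $J^+(\supp\psi_0)$ if $\psi_0$ has compact support.

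\subsection{Conservation of Probability}

First let $\psi_0\in C_c^\infty(\Sigma_0\cap S,\sS)$. Continue $\psi$ to $t<0$ by a smooth section that has compact support in $S$ and equals $\psi_0$ on $\Sigma_0$. The set $J^+(\supp\psi_0)\cap J^-(\Sigma)$ is compact, so after a cutoff in the future of $\Sigma$ we obtain an element of $\sW$. It is approximable by Theorem~\ref{thm:dense}. For smooth $\phi$ with compact support,
\[
\|\phi\|_{\Sigma\cap S}^2+\int_{\partial S\cap I^-(\Sigma)}\overline\phi\,\snu\,\phi\,d\sigma=2\,\Re\int_{S\cap I^-(\Sigma)}\overline\phi\,D\phi\,dV\,.
\]
Applied to differences of approximants, this identity shows that they converge in $L^2(\Sigma\cap S,\sS)$. The limit satisfies \eqref{trace}. The identity itself also passes to the limit. There only $t<0$ contributes to the right side, and this contribution is $\|\psi_0\|^2$. That is \eqref{balance}.

Thus $\psi_0\mapsto(\psi_\Sigma,\pb|_{I^-(\Sigma)})$ is an isometry on a dense subspace. On bounded sets, $(\psi,\pb)$ depends continuously on $\psi_0$. So \eqref{trace} and \eqref{balance} extend to all $\psi_0$.

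All but countably many level sets of $t$ are transversal. Letting $t\to\infty$ along them shows that $J\psi_0=\pb$ defines a contraction into $L^2(\partial_+S,\sL)$, and an isometry if $S_+$ is bounded. As anticipated in \cite{Tum16}, the POVM is then $E(X)=J^*1_XJ$ and $E(\{\infty\})=I-J^*J$.\qed

\section{Limit of Soft Detectors}
\label{sec:soft}

We prove Theorem~\ref{thm:soft}. It suffices to show that every sequence $\lambda\to\infty$ has a subsequence along which the claims hold.

\subsection{The Boundary Layer}

Extend $\psi^\lambda$ by zero to $t<0$. By \eqref{softbalance}, it is bounded in $L^2$ on bounded sets. So we may assume that it converges weakly to some $\psi$ on the bounded subsets of $S_+$.

Cover $\partial S$ by countably many charts $(y,s)$ in which $S=\{s<F(y)\}$. In each of them we may take $\nu=d(s-F)$, rescaling $\sigma$ accordingly. Put
\[
w_\lambda(y,r)=\psi^\lambda\bigl(y,F(y)+r/\lambda\bigr)\,,\qquad r>0\,,
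\]
with $w_\lambda=0$ when the argument leaves the chart. Since $\mu_\lambda$ has mass at most $\|\psi_0\|^2$, the $w_\lambda$ are bounded in $L^2(dy\,dr)$. We may assume that they converge weakly to some $w$ in every chart. We identify $y$ with the boundary point $(y,F(y))$. Then $w=0$ at boundary points with $t<0$.

The weak form of \eqref{soft} is
\[
\int_{t>0}\overline{D\phi}\,\psi^\lambda\,dV+\scp{\phi}{\psi_0}_{\Sigma_0}=\lambda\int_{S^c}\overline\phi\,B\,\psi^\lambda\,dV\,,
\]
and it holds for Lipschitz $\phi$ with compact support. Apply it to $\zeta(\lambda(s-F))\,\phi$, where $\phi$ is smooth and supported in the chart, and $\zeta\in C^\infty(\RRR)$ is real, constant on $(-\infty,0]$, and zero for large arguments. We have $D(\zeta\phi)=\zeta D\phi+\lambda\zeta'\snu\phi$. In $S^c$, substitute $s=F+r/\lambda$. The coefficients of $w_\lambda$ have bounded support in $(y,r)$ and converge boundedly almost everywhere, by the continuity assumption on $B$. The limit is
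\be\label{layer}
\zeta(0)\Bigl[\int_{S_+}\overline{D\phi}\,\psi\,dV+\scp{\phi}{\psi_0}_{\Sigma_0}\Bigr]=\int_{\partial_+S}d\sigma\int_0^\infty dr\;\overline\phi\,\bigl(\zeta B-\zeta'\snu\bigr)w\,.
\ee

Taking $\zeta(0)=0$ shows that $\snu\,\partial_rw+Bw=0$ for almost every $y$. The component $w_a$ in the eigenspace of $B^{-1}\snu$ with eigenvalue $a$ thus obeys $a\,\partial_rw_a+w_a=0$. Being square integrable, it vanishes for $a\leq0$ and equals $e^{-r/a}w_a(0)$ for $a>0$. Hence $\pb:=w(\cdot,0)$ lies in $\sL^B$, and
\be\label{layermass}
2\int_0^\infty\overline wBw\,dr=\sum_{a>0}a\,|w_a(0)|_B^2=\overline{\pb}\,\snu\,\pb\,.
\ee
In particular, the flux is locally integrable. For $\zeta(0)=1$, the inner integral in \eqref{layer} is
\[
-\int_0^\infty\partial_r\bigl(\zeta\,\overline\phi\,\snu\,w\bigr)\,dr=\overline\phi\,\snu\,\pb\,.
\]
So \eqref{weak} holds for $\phi$ supported in a boundary chart. It plainly holds for $\phi$ supported away from $\partial S$, and hence for all $\phi$. By Theorem~\ref{thm:wp}, $\psi$ is the solution for $\sL^B$.

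\subsection{Convergence of the Probabilities}

Let $\chi\geq0$ be continuous with compact support in one of the charts. Write $\int\chi\,d\mu_\lambda$ in the variables $(y,r)$ and restrict to $r\leq r_0$. Weak lower semicontinuity of the $L^2$ norm, followed by $r_0\to\infty$ and \eqref{layermass}, gives $\liminf\int\chi\,d\mu_\lambda\geq\int\chi\,d\mu$. By a partition of unity,
\be\label{lsc}
\liminf\mu_\lambda(X)\geq\mu(X)\qquad\text{for every open }X\subseteq\sM\,.
\ee

For $\phi\in C_c^\infty(S,\sS)$, formula \eqref{trace} has no boundary term and holds for $\psi^\lambda$ as well. Hence $\psi^\lambda_\Sigma\to\psi_\Sigma$ weakly in $L^2(\Sigma\cap S,\sS)$. By \eqref{softbalance} and \eqref{balance},
\[
\|\psi^\lambda_\Sigma\|_{\Sigma\cap S}^2+\|\psi^\lambda_\Sigma\|_{\Sigma\setminus S}^2+\mu_\lambda\bigl(I^-(\Sigma)\bigr)=\|\psi_\Sigma\|^2+0+\mu\bigl(I^-(\Sigma)\bigr)\,.
\]
The lower limit of each term on the left is at least the corresponding term on the right. So each term converges to it.

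The first two terms, together with weak convergence, give $\psi^\lambda_\Sigma\to\psi_\Sigma$ in $L^2(\Sigma,\sS)$. The third term, together with \eqref{lsc} and the portmanteau theorem, gives weak convergence $\mu_\lambda\to\mu$ on $I^-(\Sigma)$. Since $\mu$ is absolutely continuous with respect to $\sigma$, it follows that $\mu_\lambda(X)\to\mu(X)$ whenever $\sigma(\partial X\cap\partial S)=0$.\qed

\begin{thebibliography}{99}

\bibitem{All69} G.R. Allcock: The time of arrival in quantum mechanics II. The individual measurement. \textit{Annals of Physics} \textbf{53}: 286--310 (1969)

\bibitem{BS06} A.N. Bernal and M. S\'anchez: Further results on the smoothability of Cauchy hypersurfaces and Cauchy time functions. \textit{Letters in Mathematical Physics} \textbf{77}: 183--197 (2006)

\bibitem{FG09} B. Fornet and O. Gu\`es: Penalization approach to semi-linear symmetric hyperbolic problems with dissipative boundary conditions. \textit{Discrete and Continuous Dynamical Systems} \textbf{23}: 827--845 (2009)

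\bibitem{Fri44} K.O. Friedrichs: The identity of weak and strong extensions of differential operators. \textit{Transactions of the AMS} \textbf{55}: 132--151 (1944)

\bibitem{Fri58} K.O. Friedrichs: Symmetric positive linear differential equations. \textit{Communications on Pure and Applied Mathematics} \textbf{11}: 333--418 (1958)

\bibitem{FTT} L. Frolov, S. Teufel, and R. Tumulka: Existence of Schr\"odinger Evolution with Absorbing Boundary Condition. arXiv:1912.12057

\bibitem{GiM} N. Ginoux and S. Murro: On the Cauchy problem for Friedrichs systems on globally hyperbolic manifolds with timelike boundary. arXiv:2007.02544

\bibitem{GrM} N. Gro\ss e and S. Murro: The well-posedness of the Cauchy problem for the Dirac operator on globally hyperbolic manifolds with timelike boundary. arXiv:1806.06544

\bibitem{HR} L. Halpern and J. Rauch: Strictly dissipative boundary value problems at trihedral corners. \textit{S\'eminaire Laurent Schwartz, EDP et applications} (2016--2017), Expos\'e no.~11

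\bibitem{HE} S.W. Hawking and G.F.R. Ellis: \textit{The Large Scale Structure of Space-Time.} Cambridge University Press (1973)

\bibitem{Hor} L. H\"ormander: \textit{The Analysis of Linear Partial Differential Operators I.} Springer (1983)

\bibitem{KT26} R. Kaimal and R. Tumulka: Extended Results on Absorbing Boundary Conditions as Limits of Complex Potentials. arXiv:2610.11865

\bibitem{LP60} P.D. Lax and R.S. Phillips: Local boundary conditions for dissipative symmetric linear differential operators. \textit{Communications on Pure and Applied Mathematics} \textbf{13}: 427--455 (1960)

\bibitem{NT98} T. Nishitani and M. Takayama: Characteristic initial boundary value problems for symmetric hyperbolic systems. \textit{Osaka Journal of Mathematics} \textbf{35}: 629--657 (1998)

\bibitem{Rau79} J. Rauch: Boundary value problems as limits of problems in all space. \textit{S\'eminaire Goulaouic--Schwartz} (1978--1979), Expos\'e no.~3

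\bibitem{Rau85} J. Rauch: Symmetric positive systems with boundary characteristic of constant multiplicity. \textit{Transactions of the AMS} \textbf{291}: 167--187 (1985)

\bibitem{Rau94} J. Rauch: Boundary value problems with nonuniformly characteristic boundary. \textit{Journal de Math\'ematiques Pures et Appliqu\'ees} \textbf{73}: 347--353 (1994)

\bibitem{Sec98} P. Secchi: A symmetric positive system with nonuniformly characteristic boundary. \textit{Differential and Integral Equations} \textbf{11}: 605--621 (1998)

\bibitem{TZZ} A.S. Tahvildar-Zadeh and S. Zhou: Detection time of Dirac particles in one space dimension. arXiv:2112.07366

\bibitem{Tum16} R. Tumulka: Detection Time Distribution for Dirac Particles. arXiv:1601.04571

\bibitem{Tum19} R. Tumulka: Absorbing Boundary Condition as Limiting Case of Imaginary Potentials. arXiv:1911.12730

\bibitem{Wer87} R. Werner: Arrival time observables in quantum mechanics. \textit{Annales de l'Institut Henri Poincar\'e, Physique Th\'eorique} \textbf{47}: 429--449 (1987)

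\end{thebibliography}

\end{document}
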